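\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,microtype,mathtools,amsmath,amssymb,amsthm,enumerate,xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newcommand{\pd}{\mathbb{P}}
\newcommand{\dens}{\mathbb{D}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frob}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\pfrac}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\qjsd}{QJSD}
\newcommand{\shade}[1]{\par\vskip5pt\noindent\colorbox{gray!20}{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\par\vskip5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
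\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal Embeddings of Jensen-Shannon and Related Metrics\\ on Positive Definite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the quantum Jensen-Shannon metric is from being Hilbertian. On $d\times d$ density matrices, the least distortion of an embedding into Hilbert space, or into $L_1$, has order $\sqrt{\log d}$. For each Tsallis divergence with $\alpha\in(0,2]$, the squared distortion has the order of the maximal entropy. For the S-Divergence the distortion has order $d$. We also prove a converse to Sra's Pick-function criterion: every metric that is the square root of a quantum Jensen divergence lies within a factor $6$ of one given by that criterion. Together, these results yield a necessary and sufficient condition for a Jensen metric to embed into Hilbert space with distortion independent of the dimension.
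\end{abstract}

\section{Introduction}
We study the geometry of the metrics that Jensen divergences induce on the cone $\pd_d$ of $d\times d$ Hermitian positive definite matrices, and on the set $\dens_d$ of density matrices. A convex function $f$ on $(0,\infty)$ generates the \emph{quantum Jensen divergence}
\begin{equation}\label{eq:jensen}
  \Delta_f(X,Y):=\half\trace f(X)+\half\trace f(Y)-\trace f\pfrac{X+Y}{2}.
\end{equation}
The choice $f(x)=x\log x$ gives the quantum Jensen-Shannon divergence $\qjsd$, and $f(x)=-\log x$ gives the S-Divergence $\delta_S^2$. Sra~\cite{sdiv} proved that $\delta_S$ is a metric. From this, Virosztek~\cite{daniel} and Sra~\cite{sra} independently deduced that $\qjsd^{1/2}$ is a metric, as conjectured in~\cite{lamberti}. The argument of~\cite{sra} covers a whole class of generators built from Pick functions.

For probability vectors much more is true: the Jensen-Shannon metric embeds isometrically into Hilbert space~\cite{fuglede}. This is what makes kernel methods and Euclidean algorithms available for it. Bri\"et and Harremo\"es~\cite{briet} pursued the quantum analogue, which holds for pure states and, by an argument of Carlen, Lieb and Seiringer, for qubits~\cite[\S3]{daniel}. Virosztek asked about the general case, and Zhang~\cite{zhang} recently showed that there is no isometric embedding of $\pd_2$ or $\dens_3$. For $\delta_S$, isometric embeddings were ruled out in~\cite{sdiv}. These obstructions live in a fixed dimension. They leave open whether the metrics are Hilbertian up to a constant factor, which for many purposes would serve equally well.

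\shade{\begin{prob}\label{prob:one}
How well can $\qjsd^{1/2}$, $\delta_S$ and the other Jensen metrics be approximated by Hilbert space metrics as $d$ grows?
\end{prob}}

\noindent To treat all Jensen metrics one must also know which ones exist. That is the question with which~\cite{sra} ends, and we answer it up to an absolute constant factor.

\subsection{Summary}
Write $c_p$ for the least distortion of an embedding into $L_p$, where $1\le p\le2$. Throughout $d\ge2$, and the symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants only. We prove the following.
\begin{list}{{\tiny$\blacksquare$}}{\leftmargin=2em}
\item Theorem~\ref{thm:main} shows that $c_p(\dens_d,\qjsd^{1/2})\asymp\sqrt{\log d}$, and gives the order of growth for every Tsallis divergence. The optimal order is attained by an explicit embedding (Theorem~\ref{thm:upper}).
\item Theorem~\ref{thm:sdiv} shows that $c_p(\pd_d,\delta_S)\asymp d$. Extrapolating from the Tsallis family would suggest $\sqrt d$, and both bounds require different arguments.
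\item Theorem~\ref{thm:converse} shows that the triangle inequality on $\pd_2$ alone forces $\Delta_f^{1/2}$ to be within a factor $6$ of a metric from the Pick class, in all dimensions. No smoothness of $f$ is assumed.
\item Theorem~\ref{thm:class} concludes that every Jensen metric has distortion $O(d)$, and that the distortion stays bounded exactly when $f'(y)-f'(0+)\le Cyf''(y)$ for some $C$ and all $y>0$. An isometric embedding of the cone into Hilbert space exists only for quadratic $f$.
\end{list}

\noindent\textbf{Note:} It is stated in~\cite{zhang} that every non-affine operator convex function on $[0,\infty)$ generates a metric. That statement needs a stronger hypothesis; see Remark~\ref{rmk:opconvex}. This does not affect the non-embedding result quoted above.

\section{Background}
\subsection{Distortion and cnd kernels}
For a metric space $(M,\rho)$, let $c_p(M,\rho)$ be the infimum of those $D$ for which some $h:M\to L_p$ satisfies $\rho(x,y)\le\|h(x)-h(y)\|_p\le D\rho(x,y)$. For $1\le p\le 2$ there are isometric embeddings $L_2\to L_p\to L_1$, so $c_1\le c_p\le c_2$. We therefore bound $c_2$ from above and $c_1$ from below.

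A symmetric real kernel $\psi$ that vanishes on the diagonal is \emph{conditionally negative definite (cnd)} if $\sum a_ia_j\psi(x_i,x_j)\le0$ whenever $\sum a_i=0$. By Schoenberg's theorems~\cite[Ch.~3]{berg}, this holds if and only if $\psi(x,y)=\|h(x)-h(y)\|^2$ for a map $h$ into Hilbert space, and also if and only if $e^{-\beta\psi}$ is positive definite for all $\beta>0$. Sums and integrals of cnd kernels are cnd. The $L_1$ distance is cnd, and hence
\begin{equation}\label{eq:c1}
  c_1(M,\rho)\ge\inf\{D:\ \rho\le\psi\le D\rho\ \text{for some cnd kernel }\psi\}.
\end{equation}

\subsection{The S-Divergence and Pick generators}
If $e^{\lambda_1},\dots,e^{\lambda_d}$ are the eigenvalues of $X^{-1}Y$, then
\begin{equation}\label{eq:logcosh}
  \delta_S^2(X,Y)=\log\det\pfrac{X+Y}{2}-\half\log\det(XY)=\sum\nolimits_k\log\cosh(\lambda_k/2).
\end{equation}
In particular $\delta_S$ is invariant under congruences. The functions $\gamma_X(z)=(\pi^{-d}\det X)^{1/2}e^{-z^*Xz/2}$ are unit vectors in $L_2(\mathbb{C}^d)$, and a Gaussian integral gives the familiar identity
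\begin{equation}\label{eq:gauss}
  \langle\gamma_X,\gamma_Y\rangle=e^{-\delta_S^2(X,Y)}.
\end{equation}
Thus $1-e^{-\delta_S^2(X,Y)}=\half\|\gamma_X-\gamma_Y\|^2$ is cnd.

\begin{defn}
A non-affine function $f$ is a \emph{Pick generator} if, for some $c\ge0$ and some nonnegative measure $\mu$ on $[0,\infty)$,
\begin{equation}\label{eq:pick}
  f''(x)=c+\int\frac{\dd\mu(t)}{(x+t)^2},\qquad x>0.
\end{equation}
\end{defn}
\noindent For such $f$, the function $f''$ is nonincreasing and $x^2f''(x)$ is nondecreasing. Integrating~\eqref{eq:pick} twice gives the representation used in~\cite{sra,daniel},
\begin{equation}\label{eq:rep}
  \Delta_f(X,Y)=\tfrac c8\frob{X-Y}^2+\int\delta_t^2\dd\mu(t),\qquad \delta_t:=\delta_S(X+tI,Y+tI).
\end{equation}
Since $\delta_S$ is a metric, so is $\Delta_f^{1/2}$. Our estimates are expressed through
\begin{equation}\label{eq:Lambda}
  \Lambda_f(r):=\sup_{y>0}\frac1{f''(y)}\int_0^1\min\{1,ru\}\,f''(uy)\dd u.
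\end{equation}

\begin{example}\label{eg:tsallis}
For $\alpha\in(0,2]$, let $S_\alpha(X)=(\trace X^\alpha-\trace X)/(1-\alpha)$ be the Tsallis entropy, with $S_1$ the von Neumann entropy. Its Jensen divergence $\qjsd_\alpha$ has $f''(x)=\alpha x^{\alpha-2}$, and $\qjsd_1=\qjsd$. This is a Pick generator, with $\dd\mu$ proportional to $t^{\alpha-1}\dd t$ when $\alpha<2$. The maximal entropy on $\dens_d$ is $S_\alpha(I/d)=\int_{1/d}^1u^{\alpha-2}\dd u$, and
\[
  \Lambda_f(d)=\frac{d^{1-\alpha}}{\alpha}+S_\alpha(I/d)=\frac{1+S_\alpha(I/d)}{\alpha}.
\]
\end{example}

\section{Embedding Quantum Jensen Metrics}
We approximate~\eqref{eq:rep} from below by two cnd kernels:
\begin{align*}
  K(X,Y)&:=\tfrac c8\frob{X-Y}^2+\int\bigl(1-e^{-\delta_t^2}\bigr)\dd\mu(t),\\
  Q(X,Y)&:=\tfrac c8\frob{X-Y}^2+\half\int\!\!\int_0^\infty\frob{e^{-sX/2}-e^{-sY/2}}^2\,e^{-st}\,\frac{\mathrm{d}s}{s}\dd\mu(t).
\end{align*}
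The first replaces each $\delta_t^2$ by a Gaussian distance. The second is of Hellinger type and equals $\Delta_f$ on commuting pairs.

\shade{\begin{theorem}\label{thm:upper}
Let $f$ be a Pick generator and $\Psi=K+Q$. If $r\ge2$ and $0<\rank(X-Y)\le r$, then
\[
  \half\Psi(X,Y)\le\Delta_f(X,Y)\le22\,\Lambda_f(r)\,\Psi(X,Y).
\]
In particular, $c_2(\pd_d,\Delta_f^{1/2})^2\le44\,\Lambda_f(d)$.
\end{theorem}}

\begin{proof}
Clearly $K\le\Delta_f$. Frullani's integral gives
\[
  \delta_t^2=\int_0^\infty\trace\bigl(\half e^{-sX}+\half e^{-sY}-e^{-s(X+Y)/2}\bigr)e^{-st}\,\frac{\mathrm{d}s}{s}.
\]
The Golden-Thompson inequality $\trace e^{-s(X+Y)/2}\le\trace(e^{-sX/2}e^{-sY/2})$ therefore yields $Q\le\Delta_f$. This proves the left inequality.

For the right inequality we may assume that $\Lambda:=\Lambda_f(r)$ is finite, which forces $\mu(\{0\})=0$. Note that $\Lambda\ge\int_0^1\min\{1,2u\}\dd u=3/4$. Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $X$ and $Y$, with eigenvalues $x_i$ and $y_j$. Put $\pi_{ij}=|u_i^*v_j|^2$ and $z_{ij}=\max\{x_i,y_j\}$. Expanding the Frobenius norms, and using that $f''$ is nonincreasing, we get
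\begin{equation}\label{eq:Qlow}
  Q=\sum_{i,j}\pi_{ij}\,\Delta_f(x_i,y_j)\ge\tfrac18\sum_{i,j}\pi_{ij}(x_i-y_j)^2f''(z_{ij}).
\end{equation}

\emph{Step 1: a proxy for $\delta_t^2$.} With $A=X+tI$ and $B=Y+tI$, let
\[
  E_t:=\trace(A^{-1}B+B^{-1}A-2I)=\sum_{i,j}\pi_{ij}\frac{(x_i-y_j)^2}{(x_i+t)(y_j+t)}.
\]
By~\eqref{eq:logcosh} applied to $A,B$, we have $\delta_t^2=\half\sum_k\log(1+e_k/4)$, where the numbers $e_k=2\cosh\lambda_k-2$ are nonnegative and sum to $E_t$. At most $r$ of them are nonzero. Hence
\begin{equation}\label{eq:proxy}
  \half\log(1+E_t/4)\le\delta_t^2\le\half\Phi(E_t/4)\le E_t/8,\qquad \Phi(u):=r\log(1+u/r).
\end{equation}
The function $1-(1+u/4)^{-1/2}$ is increasing and concave, and it exceeds $1/10$ at $u=1$. So
\begin{equation}\label{eq:trunc}
  1-e^{-\delta_t^2}\ge\tfrac1{10}\min\{1,E_t\}.
\end{equation}

\emph{Step 2: large $t$.} The function $E_t$ decreases to $0$. Let $\tau$ be the least $t\ge0$ with $E_t\le1$. By~\eqref{eq:proxy} and~\eqref{eq:trunc},
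\begin{equation}\label{eq:large}
  \tfrac c8\frob{X-Y}^2+\int_{[\tau,\infty)}\delta_t^2\dd\mu(t)\le\tfrac54K\le2\Lambda K.
\end{equation}
If $\tau=0$ we are done, so assume that $\tau>0$ and thus $E_\tau=1$. The function $t^2E_t$ increases to $\frob{X-Y}^2$. Consequently $\frob{X-Y}\ge\tau$ and $E_t\ge\min\{1,\tau^2/t^2\}$. Now~\eqref{eq:trunc} and~\eqref{eq:pick} give
\begin{equation}\label{eq:Klow}
  K\ge\tfrac1{10}\tau^2f''(\tau).
\end{equation}

\emph{Step 3: small $t$.} Let $0<t<\tau$. Put $b_z=z^2/(t(z+t))$, which increases with $z$, and $p_{ij}=\pi_{ij}(x_i-y_j)^2/z_{ij}^2$. A term of $E_t$ with $z_{ij}\ge\tau$ is at most $2\tau/t\le4b_\tau$ times the corresponding term of $E_\tau$. Every term is at most $p_{ij}b_{z_{ij}}$. Therefore
\[
  E_t/4\le b_\tau+\sum_{z_{ij}<\tau}p_{ij}b_{z_{ij}}.
\]
We bound the concave function $\Phi$ by its tangent at $b_\tau$. For $z<\tau$ we have $\Phi'(b_\tau)b_z\le\Phi'(b_z)b_z\le\Phi(b_z)$, so~\eqref{eq:proxy} yields
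\begin{equation}\label{eq:small}
  2\delta_t^2\le\Phi(b_\tau)+\sum_{i,j}p_{ij}\Phi(b_{z_{ij}}).
\end{equation}

\emph{Step 4: integration.} For any $z,t>0$ set $s=t/z$, so that $b_z=1/(s(1+s))$. By Fubini's theorem and $r\ge2$,
\[
  J(s):=\int_0^1\frac{\min\{1,ru\}}{(u+s)^2}\dd u=r\int_0^{1/r}\frac{1-v}{(v+s)(1+s)}\dd v\ge\frac{\Phi(1/s)}{2(1+s)}.
\]
If $s\le1$, then $\Phi(b_z)\le\Phi(1/s)\le4J(s)$. If $s\ge1$, then $\Phi(1/s)\ge1/(2s)$, and again $\Phi(b_z)\le b_z\le4J(s)$. It follows that
\[
  \int\Phi(b_z)\dd\mu(t)\le4z^2\int_0^1\min\{1,ru\}f''(uz)\dd u\le4\Lambda z^2f''(z).
\]
Integrating~\eqref{eq:small} and using~\eqref{eq:Qlow} and~\eqref{eq:Klow}, we obtain $\int_{(0,\tau)}\delta_t^2\dd\mu\le2\Lambda(10K+8Q)$. Adding~\eqref{eq:large} finishes the proof.
\end{proof}

\section{The Jensen-Shannon and Tsallis Divergences}
For the Tsallis family, Theorem~\ref{thm:upper} has the right order in $d$, even on density matrices and even if the target is enlarged to $L_1$.

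\shade{\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2]$ and $1\le p\le2$, and let $M$ be $\dens_d$ or $\pd_d$. Then
\[
  1+S_\alpha(I/d)\ \lesssim\ c_p\bigl(M,\qjsd_\alpha^{1/2}\bigr)^2\ \le\ \frac{44}{\alpha}\bigl(1+S_\alpha(I/d)\bigr).
\]
In particular, $c_p(M,\qjsd^{1/2})\asymp\sqrt{\log d}$.
\end{theorem}}

\noindent The von Neumann entropy is thus a critical case. For fixed $\alpha>1$ the distortion is bounded, while for fixed $\alpha<1$ it grows like $d^{(1-\alpha)/2}$.

The lower bound compares two ways of moving a subspace: turning one direction by a large angle, and turning all directions by a small angle. A cnd kernel cannot charge much more for the second move than for the first, but the entropy does.

\begin{lemma}\label{lem:grass}
Let $d\ge60$ and $n=\lfloor d/5\rfloor$. There are random orthogonal projections $P,P',P''$ of rank $n$ on $\reals^d$ such that:
\begin{enumerate}[(i)]
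\item the ranges of $P$ and $P'$ have at most one nonzero principal angle;
\item with probability at least $1/2$, all $n$ principal angles $\theta$ between the ranges of $P$ and $P''$ satisfy $\sin^2\theta\ge1/(64n)$;
\item $\E\,\psi(P,P'')\le5\,\E\,\psi(P,P')$ for every continuous cnd kernel $\psi$ on these projections.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G,G'$ be $d\times n$ standard Gaussian matrices and $v$ a uniform unit vector in $\reals^n$, all independent. With $\kappa=1-1/n$, put
\begin{equation}\label{eq:moves}
  G_v=G(I-vv^T)+G'vv^T,\qquad G_\kappa=\kappa G+\sqrt{1-\kappa^2}\,G'.
\end{equation}
Both matrices are standard Gaussian. Let $P,P',P''$ project onto the ranges of $G,G_v,G_\kappa$. The first two ranges contain $G(v^\perp)$, which gives (i). Property (iii) follows from Theorem~\ref{thm:poincare} in the appendix.

For (ii) we use the standard bounds~\cite[Thm.~II.13]{ds}: for an $m\times n$ standard Gaussian matrix with $m\ge n$, each of the events $s_{\min}\le\sqrt m-\sqrt n-t$ and $s_{\max}\ge\sqrt m+\sqrt n+t$ has probability at most $e^{-t^2/2}$. Given $G$, the matrix $(I-P)G'$ is a standard Gaussian map into a space of dimension $d-n\ge4n$. Also $d\le6n$ and $n\ge12$. Take $t=\sqrt n/2$. With probability at least $1-2e^{-n/8}\ge1/2$, every principal angle satisfies
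\[
  \sin\theta\ge\frac{\sqrt{1-\kappa^2}\;s_{\min}((I-P)G')}{s_{\max}(G_\kappa)}\ge\frac{n^{-1/2}\cdot\sqrt n/2}{4\sqrt n}=\frac1{8\sqrt n}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
Let $f$ be a Pick generator and $x,y>0$. Then
\begin{equation}\label{eq:lower}
  c_1(\pd_d,\Delta_f^{1/2})^2\gtrsim\frac{\int_0^1\min\{1,ud\}f''(x+yu)\dd u}{\int_0^1u\,f''(x+yu)\dd u}.
\end{equation}
For $d\ge60$ the bound holds on the set of matrices $xI+yP$, where $P$ is a projection of rank $n=\lfloor d/5\rfloor$. On that set $x=0$ is allowed if $f(0+)$ is finite.
\end{prop}

\begin{proof}
Call the numerator $I_1$ and the denominator $I_0$. Since $I_1/I_0\le d$, we may assume $d\ge60$. If two projections of rank $n$ have principal angles $\theta_i$, then their average has the eigenvalues $s_i=(1-\cos\theta_i)/2$ and $1-s_i$, together with $d-2n$ zeros. Write $k(u)=f(x+yu)$. The divergence between the two corresponding matrices is $\sum_{i=1}^n j(s_i)$, where
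\[
  j(s)=k(0)+k(1)-k(s)-k(1-s)=\int_0^1\min\{s,u,1-u\}\,k''(u)\dd u,\qquad 0\le s\le\half.
\]
Thus $j(0)=0$ and $j(s)\le y^2I_0$. Since $k''$ is nonincreasing, we also have
\[
  j(s)\ge\int_0^{1/2}\min\{s,u\}k''(u)\dd u\ge\tfrac14\int_0^1\min\{s,u\}k''(u)\dd u.
\]
By Lemma~\ref{lem:grass}(i), the pair $P,P'$ has divergence at most $y^2I_0$. On the event in (ii) every $s_i\ge\frac14\sin^2\theta_i\ge1/(256n)$, so the pair $P,P''$ has divergence $\gtrsim y^2I_1$. A cnd kernel $\psi$ with $\Delta_f^{1/2}\le\psi\le D\Delta_f^{1/2}$ is continuous, because $\psi^{1/2}$ obeys the triangle inequality. Hence (iii) gives $I_1^{1/2}\lesssim DI_0^{1/2}$, and~\eqref{eq:c1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The divergence $\qjsd_\alpha$ is continuous on the closed cone. Embeddings of $\pd_d$ therefore extend to it with the same distortion, and $c_p(\dens_d)\le c_p(\pd_d)$. The upper bound is Theorem~\ref{thm:upper} combined with Example~\ref{eg:tsallis}. The lower bound is trivial for $d<60$. Otherwise take $x=0$ and $y=1/n$ in Proposition~\ref{prop:lower}. The matrices $P/n$ lie in $\dens_d$, and the ratio in~\eqref{eq:lower} equals $\alpha\Lambda_f(d)=1+S_\alpha(I/d)$.
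\end{proof}

The usual ways of turning a distance into a kernel do not remove the obstruction.

\begin{cor}
There is no $q>0$ for which $\qjsd^q$ is cnd on every $\dens_d$. Moreover, for all $d$ above an absolute constant, $e^{-\beta\qjsd}$ is not positive definite on $\dens_d$ for any $\beta\in(0,d/200]$.
\end{cor}
\begin{proof}
For the states $P/n$, the function $nj(s)$ is the binary entropy of $s$. So the pair $P,P'$ has divergence at most $1/n$, and on the event in (ii) the pair $P,P''$ has divergence at least $a/n$, where $a=(\log n)/256$. If $\qjsd^q$ is cnd, then (iii) gives $a^q\le10$, which fails for large $n$. If $e^{-\beta\qjsd}$ is positive definite, then $1-e^{-\beta\qjsd}$ is cnd, and (iii) gives $1-e^{-au}\le10u$ for $u=\beta/n\le0.03$. This fails once $a\ge20$.
\end{proof}

\section{The S-Divergence}
For $f=-\log$ we have $\Lambda_f=\infty$, so Theorem~\ref{thm:upper} says nothing. The ratio in~\eqref{eq:lower} is at most $d$, so Proposition~\ref{prop:lower} cannot give more than $\sqrt d$. The true distortion comes from the large-scale geometry of the cone.

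\shade{\begin{theorem}\label{thm:sdiv}
For $1\le p\le2$ we have $c_p(\pd_d,\delta_S)\asymp d$.
\end{theorem}}

\subsection{The upper bound}
It is known that the square root of the Riemannian distance on a symmetric space such as $\pd_d$ embeds into Hilbert space with finite distortion~\cite{lang,ns}. Our concern is the dependence on $d$. We follow the usual scheme of summing slowly varying unit vectors over dyadic scales (see~\cite{tessera}), and we build these vectors from~\eqref{eq:gauss}.

\begin{proof}[Proof of the upper bound]
With $\lambda$ as in~\eqref{eq:logcosh}, let $\rho_2=\|\lambda\|_2$ be the Riemannian distance and $\rho_\infty=\|\lambda\|_\infty$ the Thompson distance. Both are congruence invariant metrics, and $\rho_2$ is the length metric for the speed $\frob{X^{-1/2}\dot XX^{-1/2}}$; see~\cite[Ch.~6]{bhatia}. Since $u\mapsto\log\cosh(\sqrt u/2)$ is concave and vanishes at $0$,
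\begin{equation}\label{eq:compare}
  \min\{\rho_2^2,\rho_2\}\lesssim\log\cosh(\rho_2/2)\le\delta_S^2\le\min\{\rho_2^2/8,\ d\rho_\infty/2\}.
\end{equation}

Write $X=L\diag(e^{a_i})L^*$, with $L$ unit lower triangular and $a\in\reals^d$. Along a smooth curve put $\omega=L^{-1}\dot L$, which is strictly lower triangular. Conjugating $\dot X$ by $\diag(e^{-a_i/2})L^{-1}$ shows that the squared speed is
\begin{equation}\label{eq:speed}
  \|\dot a\|_2^2+2\sum_{i>j}e^{a_j-a_i}|\omega_{ij}|^2.
\end{equation}
Fix $R\ge1$, and for $b\in\reals^d$ let $X_b=L\diag(e^{b_i+4Ri})_{i=1}^dL^*$. Whenever $\|b-a\|_\infty\le R$, we have $\rho_\infty(X,X_b)\le5Rd$. Under the same condition, \eqref{eq:speed} shows that the speed of $X_b$, with $b$ held fixed, is at most $e^{-R}$ times the speed of $X$.

Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with $\int\chi^2=1$, and put $\chi_R(b)=\prod_iR^{-1/2}\chi(b_i/R)$. Define a unit vector in $L_2(\reals^d;L_2(\mathbb{C}^d))$ by
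\[
  \xi_R(X)(b)=\chi_R(b-a)\,\gamma_{X_b}.
\]
We differentiate it along a curve of unit speed. The derivative of the first factor contributes a vector of norm $\|\chi'\|_2\|\dot a\|_2/R$, since the cross terms vanish by $\int\chi\chi'=0$. The second factor contributes at most $e^{-R}/2$, since $\|\gamma_X-\gamma_Y\|\le\rho_2(X,Y)/2$. Hence
\begin{equation}\label{eq:lip}
  \|\xi_R(X)-\xi_R(Y)\|\lesssim\min\{1,\rho_2(X,Y)/R\}.
\end{equation}
Suppose now that $\rho_\infty(X,Y)\ge12Rd$. Every $b$ in both supports has $\rho_\infty(X_b,Y_b)\ge2Rd\ge4$, so $\langle\gamma_{X_b},\gamma_{Y_b}\rangle\le1/\cosh2<1/2$. It follows that $\|\xi_R(X)-\xi_R(Y)\|\ge1$.

Consider the cnd kernel
\[
  \Psi_S(X,Y)=1-e^{-\delta_S^2(X,Y)}+\sum_{R\in\{1,2,4,\dots\}}R\,\|\xi_R(X)-\xi_R(Y)\|^2.
\]
By~\eqref{eq:lip} the sum is $\lesssim\min\{\rho_2^2,\rho_2\}$, so $\Psi_S\lesssim\delta_S^2$. If $\rho_\infty<12d$, then $\delta_S^2\le6d^2$ and $1-e^{-\delta_S^2}\ge\delta_S^2/(12d^2)$. Otherwise choose $R$ with $12Rd\le\rho_\infty<24Rd$; then $\Psi_S\ge R\ge\delta_S^2/(12d^2)$. In all cases
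\begin{equation}\label{eq:PsiS}
  \delta_S^2/(12d^2)\le\Psi_S\lesssim\delta_S^2,
\end{equation}
which proves that $c_2(\pd_d,\delta_S)\lesssim d$.
\end{proof}

\subsection{The lower bound}
We borrow two tools. One is averaging an embedding over an amenable group, due to Aharoni, Maurey and Mityagin and to Gromov (see~\cite{ctv}). The other is the use of almost invariant spectral measures by Burger~\cite{burger} and Shalom~\cite{shalom}. We apply the latter along a chain of $n$ elementary matrices and add up logarithmic losses. This avoids a union bound over the chain, so the error does not grow with $n$.

\begin{proof}[Proof of the lower bound]
Since $X\mapsto X\oplus I$ is an isometry, it suffices to treat $d=3n$. Let $\psi$ be cnd with $\delta_S\le\psi\le D\delta_S$. We show that $D\ge n/440$.

\emph{Step 1: a unitary representation.} Let $N$ be the group of real unit upper triangular matrices, and put $|g|=\delta_S(I,gg^T)$. If $g-I$ is supported in an off-diagonal block and has singular values $\sigma_i$, then reduction to $2\times2$ blocks gives
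\begin{equation}\label{eq:length}
  |g|^2=\sum\nolimits_i\log(1+\sigma_i^2/4).
\end{equation}
The group $N$ is nilpotent, so there is a right invariant mean on all bounded functions on $N$. Let $\theta(g)$ be the mean of $h\mapsto\psi(hh^T,hgg^Th^T)$. Congruence invariance gives $|g|\le\theta(g)\le D|g|$. Invariance of the mean shows that $\theta(g_1^{-1}g_2)$ is the mean of $\psi(hg_1g_1^Th^T,hg_2g_2^Th^T)$, so it is a cnd kernel.

Put $\eps=1/220$, let $T$ be large, and set $\beta=\eps/(2D\sqrt T)$. The function $e^{-\beta\theta}$ is positive definite and continuous at the identity. So there are a strongly continuous unitary representation $U$ of $N$ and a unit vector $\xi$ with $\langle U(g)\xi,\xi\rangle=e^{-\beta\theta(g)}$. For $g$ as in~\eqref{eq:length} with a single nonzero singular value $t$,
\begin{equation}\label{eq:eta}
  \|U(g)\xi-\xi\|^2\le2\beta D|g|=\eta(t):=\eps\sqrt{\log(1+t^2/4)/T}.
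\end{equation}
The matrices $g_M=\left[\begin{smallmatrix}I_{2n}&M\\0&I_n\end{smallmatrix}\right]$ form a copy of the additive group $\reals^{2n\times n}$. By the spectral theorem, $U(g_M)=\int e^{\mathrm{i}\trace(W^TM)}\dd\Pi(W)$ for a projection-valued measure $\Pi$. Let $\nu(B)=\|\Pi(B)\xi\|^2$, a probability measure. If $h$ is unit upper triangular of order $2n$, identified with $h\oplus I_n$, then $hg_Mh^{-1}=g_{hM}$. Hence $U(h)\Pi(B)U(h)^*=\Pi(h^{-T}B)$, and
\begin{equation}\label{eq:almost}
  \nu(B)\le2\nu(h^{-T}B)+2\|U(h)\xi-\xi\|^2.
\end{equation}

\emph{Step 2: one link of the chain.} Fix unit vectors $u,v\in\reals^n$. In $\reals^{2n}$ put $u_0=u\oplus0$ and $u_l=e_{n+l}$ for $1\le l\le n$. Let $x_l(W)=u_l^TWv$. For $h=I+tu_{l-1}u_l^T$, the map $W\mapsto h^TW$ fixes $x_{l-1}$ and replaces $x_l$ by $x_l+tx_{l-1}$.

Let $B_s=\{|x_l|<s|x_{l-1}|\}$. The $k$ sets $h^{-T}B_s$ with $t=0,2s,\dots,2(k-1)s$ are disjoint, so one of them has measure at most $1/k$. By~\eqref{eq:almost},
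\[
  \nu(B_s)\le2/k+2\eta(2sk).
\]
For $s\le1$, the choice $k=\lceil s^{-1/2}\rceil$ gives $\nu(B_s)\le6\sqrt s$. For $1\le s\le e^T$, the choice $k=\lceil T\rceil$ gives $\nu(B_s)\le2/T+4\eps$. Therefore, for large $T$,
\begin{equation}\label{eq:link}
  \int_{\{x_{l-1}\ne0\}}\Bigl(T-\log\Bigl|\frac{x_l}{x_{l-1}}\Bigr|\Bigr)_+\dd\nu=\int_0^{e^T}\nu(B_s)\,\frac{\mathrm{d}s}{s}\le14+4\eps T\le5\eps T.
\end{equation}
In particular, $x_l\neq0$ almost everywhere on $\{x_{l-1}\ne0\}$.

\emph{Step 3: the whole chain.} Summing~\eqref{eq:link} over $l$ gives
\[
  \int_{\{x_0\neq0\}}\bigl(nT-\log|x_n/x_0|\bigr)_+\dd\nu\le5\eps nT.
\]
By Markov's inequality, $\nu\{|x_n|<e^{nT/2}|x_0|\}\le10\eps$. Next, \eqref{eq:eta} for $g_M$ with $M=tu_nv^T$ reads $2\int(1-\cos tx_n)\dd\nu\le\eta(t)$. When $|x|\ge1$, the average of $1-\cos tx$ over $t\in[0,2]$ is at least $1/2$. So $\nu\{|x_n|\ge1\}\le\eta(2)\le\eps$. Let $W_1$ be the top $n\times n$ block of $W$, so that $x_0=u^TW_1v$. We have shown that
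\begin{equation}\label{eq:rankone}
  \nu\{|u^TW_1v|>e^{-nT/2}\}\le11\eps\qquad\text{for all unit vectors }u,v.
\end{equation}

\emph{Step 4: from rank one to rank $n$.} Choose $a>0$, depending only on $n$, such that a coordinate of a uniform unit vector in $\reals^n$ has modulus at least $a$ with probability at least $3/4$. For fixed $W_1$ and independent uniform $u,v$, we then have $|u^TW_1v|\ge a^2\|W_1\|$ with probability at least $1/2$. Averaging~\eqref{eq:rankone} gives
\[
  \nu\{a^2\|W_1\|>e^{-nT/2}\}\le22\eps=\tfrac1{10}.
\]
Let $\sigma=a^2e^{nT/2}/n$ and $M=\left[\begin{smallmatrix}\sigma I_n\\0\end{smallmatrix}\right]$. Outside the last event $|\sigma\trace W_1|\le1$, whence
\[
  e^{-\beta\theta(g_M)}=\int\cos(\sigma\trace W_1)\dd\nu\ge\tfrac9{10}\cos1-\tfrac1{10}>e^{-1}.
\]
Thus $|g_M|\le\theta(g_M)\le1/\beta=440D\sqrt T$. On the other hand, \eqref{eq:length} gives $|g_M|^2/T=n\log(1+\sigma^2/4)/T\to n^2$ as $T\to\infty$. Hence $D\ge n/440$.
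\end{proof}

\section{General Jensen Metrics and Pick Functions}
So far $f$ has been a Pick generator. We now show that this costs only a constant factor. For scalars, Chen, Chen and Rao~\cite{chen} characterized the smooth metric generators by log-convexity of $f''$, which allows rapid growth and rapid decay. Noncommuting $2\times2$ matrices rule out both.

\shade{\begin{theorem}\label{thm:converse}
Let $f$ be convex on $(0,\infty)$, and suppose that $\Delta_f^{1/2}$ is a metric on $\pd_2$. Then $f\in C^2$, the function $f''$ is positive and nonincreasing, and $x^2f''(x)\le8y^2f''(y)$ for $x\le y$. Moreover, there is a Pick generator $g$ with $g''\le f''\le36g''$, and
\[
  \Delta_g^{1/2}\le\Delta_f^{1/2}\le6\,\Delta_g^{1/2}\qquad\text{on every }\pd_d.
\]
\end{theorem}}

\begin{proof}
\emph{Step 1: a local inequality.} Assume first that $f$ is smooth and $\varphi:=f''>0$. Let $F=\trace f$ and $A=\diag(x,y)$ with $x<y$. The triangle inequality implies $2\Delta_f(X,Z)+2\Delta_f(Z,Y)-\Delta_f(X,Y)\ge0$. Take $X=A+sH$, $Y=A-sH$ and $Z=A-s^2V/4$. The terms of order below $s^4$ cancel, and $32$ times the coefficient of $s^4$ is
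\begin{equation}\label{eq:local}
  D^4F[H,H,H,H]+2D^3F[H,H,V]+D^2F[V,V]\ge0,
\end{equation}
with all derivatives taken at $A$. The choice $H=\diag(1,0)$, $V=0$ shows that $\varphi$ is convex.

Now take $H=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $V=\diag(a,b)$. Put $\ell=y-x$ and $m=m(x,y)=(f'(y)-f'(x))/\ell$. The partial derivatives of $m$ are
\[
  m_x=\frac{m-\varphi(x)}{\ell},\qquad m_y=\frac{\varphi(y)-m}{\ell},\qquad m_{xy}=\frac{\varphi(x)+\varphi(y)-2m}{\ell^2}.
\]
The eigenvalues of $A+sH$ are $x-e$ and $y+e$, where $e=s^2/\ell-s^4/\ell^3+O(s^6)$. Hence $F(A+sH)=F(A)+s^2m+\half s^4m_{xy}+O(s^6)$, and~\eqref{eq:local} becomes
\[
  12m_{xy}+4(am_x+bm_y)+a^2\varphi(x)+b^2\varphi(y)\ge0.
\]
Minimizing over $a,b$ gives $3m_{xy}\ge m_x^2/\varphi(x)+m_y^2/\varphi(y)$. After substitution this reads
\[
  m^2\bigl(1/\varphi(x)+1/\varphi(y)\bigr)\le2\varphi(x)+2\varphi(y)-2m.
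\]
Dropping the last term, we obtain
\begin{equation}\label{eq:key}
  \frac{\varphi(x)\varphi(y)}{(f'(y)-f'(x))^2}\ge\frac1{2(y-x)^2}.
\end{equation}

\emph{Step 2: growth of $\varphi$.} Integrating~\eqref{eq:key} over $y\in(z,\infty)$ gives $m(x,z)\le2\varphi(x)$ for all $z>x$. So the convex function $\varphi$ has bounded averages on $[x,z]$ as $z\to\infty$, and it must be nonincreasing. Integrating~\eqref{eq:key} over $x\in(0,z)$ gives $f'(y)-f'(z)\le2y^2\varphi(y)/z$ for $z<y$. For $x\le y$ and $z=x/2$, the left side is at least $x\varphi(x)/2$. Thus $x^2\varphi(x)\le8y^2\varphi(y)$.

\emph{Step 3: removing smoothness.} In general $f$ is strictly convex, since $\Delta_f$ separates points. Let $f_\eps(x)=\int f(\lambda x)\chi_\eps(\lambda)\dd\lambda$, where $\chi_\eps$ is a smooth probability density supported in $[1-\eps,1+\eps]$. Then $f_\eps$ is smooth, $f_\eps''>0$, and
\begin{equation}\label{eq:mollify}
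  \Delta_{f_\eps}(X,Y)=\int\Delta_f(\lambda X,\lambda Y)\chi_\eps(\lambda)\dd\lambda
\end{equation}
is a squared metric by Minkowski's inequality. Steps 1 and 2 apply to $f_\eps$. Letting $\eps\to0$ shows that $f^{(4)}\ge0$ as a distribution. So $\varphi=f''$ is a convex, hence continuous, function, and $f_\eps''\to\varphi$ pointwise. Both conclusions of Step 2 pass to the limit. They also show that $\varphi>0$, because a single zero would force $\varphi\equiv0$.

\emph{Step 4: the Pick generator.} We use a concave majorant, as in interpolation theory~\cite[\S5.4]{bergh}. Put $w(u)=\inf_{a>0}\varphi(a)(8a^2+u)$. Treating $a\le x$ and $a\ge x$ separately, we find that $x^2\varphi(x)\le w(x^2)\le9x^2\varphi(x)$. Since $w$ is nonnegative, nondecreasing and concave,
\[
  w(u)=b+cu+\int_{(0,\infty)}\min\{u,t^2\}\dd\sigma(t)
\]
for some $b,c\ge0$ and a nonnegative measure $\sigma$. Define a Pick generator by
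\[
  9g''(x)=c+\frac b{x^2}+\int\frac{t^2}{(x+t)^2}\dd\sigma(t).
\]
As $\half\min\{x,t\}\le xt/(x+t)\le\min\{x,t\}$, we have $w(x^2)/4\le9x^2g''(x)\le w(x^2)$. Hence $g''\le\varphi\le36g''$. The functions $f-g$ and $36g-f$ are therefore convex, so their Jensen divergences are nonnegative in every dimension.
\end{proof}

\begin{rmk}\label{rmk:opconvex}
The function $f(x)=1/(1+x)$ is operator convex on $[0,\infty)$. At $x=1$ and $y=19$, inequality~\eqref{eq:key} would say that $320\ge484$. So $\Delta_f^{1/2}$ is not a metric on $\pd_2$, contrary to~\cite[Thm.~1.9]{zhang}. The decomposition stated there is of the form~\eqref{eq:rep}, and it requires $f'$ to be operator monotone.
\end{rmk}

We can now address Problem~\ref{prob:one} for an arbitrary generator.

\shade{\begin{theorem}\label{thm:class}
Let $f$ be convex, and suppose that $\Delta_f^{1/2}$ is a metric on every $\pd_d$. Fix $1\le p\le2$ and write $C(d)=c_p(\pd_d,\Delta_f^{1/2})$.
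\begin{enumerate}[(i)]
\item $C(d)^2\lesssim\min\{d^2,\Lambda_f(d)\}$. If $\Lambda_f(1)<\infty$, then also $C(d)^2\gtrsim\Lambda_f(d)/\Lambda_f(1)$.
\item $\sup_dC(d)<\infty$ if and only if $\displaystyle\sup_{y>0}\frac{f'(y)-f'(0+)}{yf''(y)}<\infty$.
\item $(\pd_2,\Delta_f^{1/2})$ embeds isometrically into Hilbert space if and only if $f$ is quadratic.
\end{enumerate}
\end{theorem}}

\begin{proof}
By Theorem~\ref{thm:converse}, in (i) and (ii) we may assume that $f$ is a Pick generator.

(i) Replace $\delta_t^2$ in~\eqref{eq:rep} by $\Psi_S(X+tI,Y+tI)$. By~\eqref{eq:PsiS}, the resulting cnd kernel shows that $C(d)\lesssim d$. The other two bounds are Theorem~\ref{thm:upper} and the limit $x\to0$ in~\eqref{eq:lower}.

(ii) The supremum over $y$ equals $\sup_d\Lambda_f(d)$, so the condition is sufficient. Conversely, suppose that $C(d)$ is bounded. Letting $d\to\infty$ in~\eqref{eq:lower}, we find $A\ge1$ such that for all $x,y>0$,
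\[
  \int_0^1f''(x+yu)\dd u\le A\int_0^1uf''(x+yu)\dd u\le\half\int_0^1f''(x+yu)\dd u+A\int_{1/(2A)}^1uf''(yu)\dd u.
\]
Since $u^2f''(yu)\le f''(y)$, the left side is at most $2A\log(2A)f''(y)$. Now let $x\to0$.

(iii) A quadratic $f$ gives a multiple of the Frobenius distance. Conversely, let $\Delta_f$ be cnd on $\pd_2$. This property is preserved by~\eqref{eq:mollify}, and a limit of quadratics is quadratic, so we may take $f$ smooth. With $F=\trace f$ we have $\sum a_ia_jF(X+Z_i+Z_j)\ge0$ whenever $\sum a_i=0$ and the $Z_i$ are small. Limits of finite differences give $\mathcal{L}^2F\ge0$ for every differential operator $\mathcal L$ with real constant coefficients and no constant term.

Use the coordinates $X=\left[\begin{smallmatrix}t+v_3&v_1-\mathrm{i}v_2\\v_1+\mathrm{i}v_2&t-v_3\end{smallmatrix}\right]$ and $r=\|v\|_2$, so that $F=f(t+r)+f(t-r)$. Let $\Box=\partial_t^2-\sum_j\partial_{v_j}^2$. On the connected region $0<r<t$,
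\[
  \Box F=-\frac2r\bigl(f'(t+r)-f'(t-r)\bigr).
\]
The right side is a spherical wave in three space dimensions, so $\Box^2F=0$. For any directional derivative $\partial$, the choice $\mathcal L=\Box+a\partial$ now gives $2a\,\partial\Box F+a^2\partial^2F\ge0$ for all real $a$. Hence $\Box F$ is constant. So all difference quotients of $f'$ coincide, and $f$ is quadratic.
\end{proof}

\noindent Part (iii) contains the non-embedding results on the cone from~\cite{sdiv} and~\cite{zhang}.

\section{Conclusions}
We found the order of the Hilbert space and $L_1$ distortion for the quantum Jensen-Shannon metric, for each Tsallis metric, and for $\delta_S$. We also showed that Pick generators account for all Jensen metrics up to a factor $6$. This settles the closing question of~\cite{sra} up to bi-Lipschitz equivalence. It does not give an exact criterion for the triangle inequality.

The two sides of Theorem~\ref{thm:main} separate as $\alpha\to0$, where $\qjsd_\alpha/\alpha$ tends to $\delta_S^2$. Theorems~\ref{thm:sdiv} and~\ref{thm:class}(i) suggest what happens in this transition.
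\begin{prob}
Is $c_2(\pd_d,\qjsd_\alpha^{1/2})^2\asymp\min\{d^2,\ (1+S_\alpha(I/d))/\alpha\}$, uniformly in $\alpha\in(0,2]$?
\end{prob}

\appendix
\section{A Poincar\'e inequality for Gaussian matrices}
Here we prove the inequality behind Lemma~\ref{lem:grass}(iii). Comparing two random perturbations in an orthogonal expansion is a standard route to non-embeddability; the metric Kwapie\'n-Sch\"utt inequality of Naor and Schechtman~\cite{pyth} is an example on matrices of signs. We need a comparison of rank one and full rank perturbations with a constant that does not depend on the dimension.

\begin{theorem}\label{thm:poincare}
Let $G,G_v,G_\kappa$ be as in~\eqref{eq:moves}. If $h$ maps $\reals^{d\times n}$ into a separable Hilbert space and $\E\|h(G)\|^2<\infty$, then
\[
  \E\|h(G)-h(G_\kappa)\|^2\le5\,\E\|h(G)-h(G_v)\|^2.
\]
\end{theorem}

\begin{proof}
By summing over coordinates we may take $h$ real valued. The Wiener chaos expansion identifies $h$ isometrically with a sequence of symmetric tensors $\xi_k\in(\reals^d\otimes\reals^n)^{\otimes k}$. For a symmetric contraction $C$ on $\reals^n$, Mehler's formula~\cite[Ch.~4]{janson} gives
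\[
  \E\bigl|h(G)-h\bigl(GC+G'(I-C^2)^{1/2}\bigr)\bigr|^2=2\sum_{k\ge1}\langle\xi_k,(I-C^{\otimes k})\xi_k\rangle,
\]
where $C^{\otimes k}$ acts on the $k$ factors $\reals^n$. We apply this with $C=\kappa I$ and with $C=I-vv^T$. In the first case $1-\kappa^k\le\min\{1,k/n\}$. In the second case $\Pi_v:=I-(I-vv^T)^{\otimes k}$ is an orthogonal projection. So it suffices to prove, for every unit tensor $\xi$ of order $k\ge1$, that
\begin{equation}\label{eq:goal}
  \E\|\Pi_v\xi\|^2\ge\frac k{3k+2n}\ge\tfrac15\min\{1,k/n\}.
\end{equation}

Let $E_{ab}$ be the sum, over the $k$ factors $\reals^n$, of $e_ae_b^T$ acting on that factor. Put $T_v=\sum_{a,b}v_av_bE_{ab}$. This is a sum of $k$ commuting projections, and $\Pi_vT_v=T_v$. Since $\sum_aE_{aa}=kI$, we have $\E\,T_v=(k/n)I$. The Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:cs}
  (k/n)^2=\bigl(\E\langle\Pi_v\xi,T_v\xi\rangle\bigr)^2\le\E\|\Pi_v\xi\|^2\;\E\|T_v\xi\|^2.
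\end{equation}
The fourth moments of a uniform unit vector give
\[
  n(n+2)\,\E\|T_v\xi\|^2=k^2+\sum_{a,b}\|E_{ab}\xi\|^2+\sum_{a,b}\langle E_{ab}\xi,E_{ba}\xi\rangle\le k^2+2\sum_{a,b}\|E_{ab}\xi\|^2.
\]
Finally, $\sum_{a,b}E_{ab}^TE_{ab}=knI+\sum_{i\ne j}F_{ij}$, where $F_{ij}$ exchanges the $i$th and $j$th factors $\reals^n$. This operator has norm at most $kn+k^2$. Therefore $\E\|T_v\xi\|^2\le k(3k+2n)/n^2$, and~\eqref{eq:cs} gives~\eqref{eq:goal}.
\end{proof}

\end{document}
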